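\documentclass[a4paper,11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for reinforced random walks on $\mathbb{Z}_+$]{A short proof of the almost sure growth of linearly edge-reinforced random walks on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the linearly edge-reinforced random walk on $\mathbb{Z}_+$ with initial weights $x^{\alpha}$ and reinforcement parameter $\Delta>0$. Takei found the exact almost sure upper envelope of this walk for $\alpha<1$, and its growth exponent for $\alpha=1$, by passing to a random walk in random environment. We give a short proof of both theorems that works with the reinforced walk itself. A pathwise inequality determines the weight of every edge at a hitting time, up to a martingale error whose quadratic variation has a deterministic bound. The only probabilistic tools are Doob's maximal inequality and the Borel--Cantelli lemma.
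\end{abstract}

\maketitle

\section{Introduction}

The linearly edge-reinforced random walk (LERRW) of Coppersmith and Diaconis (see \cite{Diaconis88}) chooses among the edges at its current position in proportion to their weights, and adds a constant $\Delta>0$ to the weight of the edge it has used. On the half-line this preference for old edges makes exploration very slow. For example, when $\Delta$ and all initial weights equal one, Takei \cite{Takei21} proved that the position $X_n$ satisfies
\[ \limsup_{n\to\infty}\frac{X_n}{\log_4 n}=1\quad\mbox{a.s.} \]
He obtained such a law for initial weights $x^{\alpha}$ with any $\alpha<1$, and showed that for $\alpha=1$ the growth is polynomial, with a transition at $\Delta=2$.

The proof in \cite{Takei21} has three stages. The walk is represented as a Markov chain in an environment of independent Beta variables. A strong law for the random resistances is derived from estimates on the digamma function and its derivative. Finally, Lyapunov function criteria turn expected hitting times into bounds on the trajectory.

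The purpose of this note is to give a direct proof that needs none of these stages. In the example above it runs as follows. Score each step by the reciprocal of the weight of the edge crossed, with a plus sign to the right and a minus sign to the left. Steps that do not start at the origin have mean score zero. The steps from the origin, if there are $u$ of them, score $1+\frac13+\cdots+\frac1{2u-1}\approx\frac12\log u$ in total. On the other hand, the crossings of any one edge score a partial sum of
\[ 1-\frac12+\frac13-\cdots=\log 2. \]
When the walk first reaches $x$, each of the $x$ edges behind it has been crossed an odd number of times, so the total score is at least $x\log2$. At its last visit to the origin before that, each edge had been crossed an even number of times, so the total was at most $x\log 2$. Hence $u\approx4^x$. The same comparison applies with any vertex in place of the origin, and this gives the time needed to reach $x$.

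\section{Definitions and Results}

\subsection{Model}
Fix $\alpha\le1$ and $\Delta>0$. The initial weight of the edge $\{x,x+1\}$ is
\[ a_0:=1,\qquad a_x:=x^{\alpha}\quad(x\ge1). \]
For a nearest-neighbor path $\{X_n\}$ on $\mathbb{Z}_+=\{0,1,2,\ldots\}$ with $X_0=0$, let $\phi_n(x)$ count the crossings of $\{x,x+1\}$, in either direction, in the first $n$ steps. Put
\[ w_n(x):=a_x+\Delta\phi_n(x)\quad(x\in\mathbb{Z}_+),\qquad w_n(-1):=0. \]
With $\mathcal{F}_n:=\sigma(X_0,\ldots,X_n)$, the law of the LERRW is specified by
\begin{equation}\label{eq:transition}
P(X_{n+1}=X_n+1\mid\mathcal{F}_n)=\frac{w_n(X_n)}{w_n(X_n-1)+w_n(X_n)}.
\end{equation}
We write
\[ \tau_x:=\inf\{n\ge0:X_n=x\},\qquad R_n:=\max_{m\le n}X_m. \]

\subsection{Main results}
Let $\Psi=\Gamma'/\Gamma$, and define
\[
K(\alpha,\Delta):=
\begin{cases}
\dfrac{1-\alpha}{2\Delta}&(\alpha<0),\\[2mm]
\left\{\Psi\left(\dfrac1{2\Delta}+\dfrac12\right)-\Psi\left(\dfrac1{2\Delta}\right)\right\}^{-1}&(\alpha=0),\\[3mm]
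\dfrac{1-\alpha}{\Delta}&(0<\alpha<1).
\end{cases}
\]
The assertions about $X_n$ below are Theorems 2.2 and 2.4 of \cite{Takei21}. The slightly stronger assertions about $R_n$ come out of the proof at no extra cost.

\begin{theorem}\label{thm:main1}
If $\alpha<1$ and $\Delta>0$, then almost surely
\[
\limsup_{n\to\infty}\frac{X_n}{\{K(\alpha,\Delta)\log n\}^{1/(1-\alpha)}}
=\lim_{n\to\infty}\frac{R_n}{\{K(\alpha,\Delta)\log n\}^{1/(1-\alpha)}}=1.
\]
\end{theorem}

\begin{remark}
The May 2020 preprint of \cite{Takei21} has $\Psi(1/2)$ in place of $\Psi(1/(2\Delta))$ in the definition of $K(0,\Delta)$. This is a misprint: the value above is the one computed in Section 6 there, and quoted in \cite{HuSongWang26}. The preprint also abbreviates the initial weights as $x^{\alpha}\vee1$, but for $\alpha<0$ its case-by-case definition and its proofs use $a_x$ as above.
\end{remark}

\begin{theorem}\label{thm:main2}
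Let $\alpha=1$, $\Delta>0$ and $\gamma:=\max\{\Delta,2\}$. Almost surely, $R_n=n^{1/\gamma+o(1)}$, and for every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\frac{X_n}{n^{(1-\varepsilon)/\gamma}}=+\infty,\qquad
\lim_{n\to\infty}\frac{X_n}{n^{(1+\varepsilon)/\gamma}}=0.
\]
\end{theorem}

We do not treat the unreinforced Markov chain ($\Delta=0$), which \cite{Takei21} includes for comparison.

\subsection{Related works}
The random environment used in \cite{Takei21} comes from Pemantle \cite{Pemantle88}, and the formulas for its moments from Takeshima \cite{Takeshima00}. Hu, Song and Wang \cite{HuSongWang26} recently extended Takei's theorems to initial weights $x^{\alpha}(\log x)^{\beta}$, following the same strategy.

The martingale we use is not new. Stopped at the first return to the origin, it is due to Davis \cite[Lemma 3.0]{Davis90}. Its expression through alternating sums goes back to Vervoort \cite[Theorem 8.2.2]{Vervoort00}. The appendix of \cite{Takei21} compares the odd partial sums with their limit in order to prove recurrence. Limic and Tarr\`es \cite[Section 2.1]{LimicTarres07} use the contributions of single vertices to this martingale, and the regrouping of its increments by edges, in their study of strong reinforcement. An edge-by-edge bound on the quadratic variation appears in Akahori, Collevecchio and Takei \cite[Section 3.3]{ACT19}, who follow Davis \cite{Davis89}.

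These works address recurrence, transience or localization with the martingale. The step added here is Lemma \ref{lem:path}. We let the martingale run through all excursions, recognize its boundary term as the logarithm of an edge weight, and use both parities to bound that term from both sides. No result of the papers above is needed in the proofs.

\section{Preliminaries}

\subsection{The martingale}
For $m\ge0$, define the score of a step by
\[
\xi_m:=\begin{cases}
1/w_m(X_m)&\mbox{if }X_{m+1}=X_m+1,\\
-1/w_m(X_m-1)&\mbox{if }X_{m+1}=X_m-1.
\end{cases}
\]
By \eqref{eq:transition}, we have $E[\xi_m\mid\mathcal{F}_m]=0$ on $\{X_m\ge1\}$. Hence, for each $x\in\mathbb{Z}_+$,
\[ M_n(x):=\sum_{m=0}^{n-1}\xi_m1_{\{1\le X_m\le x\}} \]
is a martingale in $n$. We set $D_x:=\sup_n|M_n(x)|$.

\subsection{An alternating series}
The crossings of an edge $\{z,z+1\}$ alternate in direction, and the first is to the right. Their successive scores are therefore
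\begin{equation}\label{eq:scores}
\frac{(-1)^{\ell}}{a_z+\ell\Delta},\qquad\ell=0,1,2,\ldots,
\end{equation}
whatever the path may be. Let $s_j(z)$ be the sum of the first $j$ of these numbers, and let $s_\infty(z)>0$ be the sum of the series. As the terms decrease in absolute value,
\begin{equation}\label{eq:parity}
s_{2k}(z)\le s_\infty(z)\le s_{2k+1}(z)\qquad(k\ge0).
\end{equation}
Put $A_x:=\sum_{z=0}^{x-1}s_\infty(z)$, with $A_0=0$.

\begin{lemma}\label{lem:A}
As $x\to\infty$,
\[
2\Delta A_x\sim\begin{cases}
x^{1-\alpha}/K(\alpha,\Delta)&(\alpha<1),\\
\Delta\log x&(\alpha=1).
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $a/(a+\ell\Delta)=\int_0^1u^{\ell\Delta/a}\,du$, bounded convergence gives
\[ a_zs_\infty(z)=\int_0^1\frac{du}{1+u^{\Delta/a_z}}. \]
As $z\to\infty$, this tends to $1$ if $\alpha<0$ and to $1/2$ if $\alpha>0$. Summing over $z<x$ proves the lemma for $\alpha\ne0$. If $\alpha=0$, then $A_x=xs_\infty(0)$. The standard expansion $\Psi(t)-\Psi(r)=\sum_{k\ge0}\{(r+k)^{-1}-(t+k)^{-1}\}$, with $r=1/(2\Delta)$ and $t=r+1/2$, says that $2\Delta s_\infty(0)=1/K(0,\Delta)$.
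\end{proof}

\section{A pathwise bound}

The next lemma holds for every nearest-neighbor path from the origin, and involves no probability.

\begin{lemma}\label{lem:path}
Let $x\ge1$, and suppose that $D_0,\ldots,D_x$ are finite. Then $\tau_x<\infty$, and for $0\le y<x$,
\[
\left|\frac1{2\Delta}\log\frac{w_{\tau_x}(y)}{a_y}-(A_x-A_y)\right|\le D_x+D_y+\frac1{a_y}.
\]
\end{lemma}

\begin{proof}
Let $h_n(y)$ be the total score of the jumps from $y$ to $y+1$ among the first $n$ steps. If there are $u$ such jumps, then $\phi_n(y)\in\{2u-1,2u\}$, and $h_n(y)=\sum_{k=0}^{u-1}(a_y+2k\Delta)^{-1}$ by \eqref{eq:scores}. Comparing this sum with an integral, we get
\begin{equation}\label{eq:log}
0\le h_n(y)-\frac1{2\Delta}\log\frac{w_n(y)}{a_y}\le\frac1{a_y}.
\end{equation}

Up to time $\tau_x$, a step crosses an edge between $y$ and $x$ exactly when it starts in $\{y+1,\ldots,x\}$ or is a jump from $y$ to $y+1$. Adding the scores of these steps in two ways gives
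\begin{equation}\label{eq:identity}
\sum_{z=y}^{x-1}s_{\phi_n(z)}(z)=h_n(y)+M_n(x)-M_n(y)\qquad(n\le\tau_x).
\end{equation}

If $n<\tau_x$ and $X_n=y$, then $\phi_n(z)$ is even for all $z\ge y$. By \eqref{eq:parity} and \eqref{eq:identity}, $h_n(y)\le A_x-A_y+D_x+D_y$ at every such time. Only a step from $y$ can increase $h_n(y)$, and it does so by at most $1/a_y$. Thus
\begin{equation}\label{eq:upper}
h_n(y)\le A_x-A_y+D_x+D_y+\frac1{a_y}\qquad\mbox{for all }n\le\tau_x.
\end{equation}
In view of \eqref{eq:log}, each edge between $0$ and $x$ is crossed only finitely often before $\tau_x$. Hence $\tau_x<\infty$.

At time $n=\tau_x$, the number $\phi_n(z)$ is odd for all $z<x$. Now \eqref{eq:parity} and \eqref{eq:identity} give
\begin{equation}\label{eq:lower}
h_{\tau_x}(y)\ge A_x-A_y-D_x-D_y.
\end{equation}
The lemma follows from \eqref{eq:log}, \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

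\section{Proof of main theorems}

All that we need from probability is the following statement, which is proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:D}
Almost surely, $D_x<\infty$ for every $x$, and $D_x=o(A_x)$ as $x\to\infty$.
\end{proposition}

Fix a path with these properties. By Lemma \ref{lem:A}, $A_x$ increases to infinity and $1/a_x=o(A_x)$, so $\max_{y\le x}(D_y+1/a_y)=o(A_x)$. Lemma \ref{lem:path} then shows that every $\tau_x$ is finite, and that as $x\to\infty$,
\begin{equation}\label{eq:profile}
w_{\tau_x}(y)=a_y\exp\{2\Delta(A_x-A_y)+o(A_x)\}\quad\mbox{uniformly in }0\le y<x.
\end{equation}
Since each step adds $\Delta$ to one weight,
\begin{equation}\label{eq:time}
\Delta\tau_x=\sum_{y=0}^{x-1}\{w_{\tau_x}(y)-a_y\}.
\end{equation}
Note also that $R_n\to\infty$, and that
\begin{equation}\label{eq:inverse}
\tau_{R_n}\le n<\tau_{R_n+1},\qquad X_n\le R_n,\qquad X_{\tau_x}=R_{\tau_x}.
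\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Insert \eqref{eq:profile} into \eqref{eq:time}. Keeping only the term $y=0$ for a lower bound, and using $a_y\le x$ for an upper bound, we find
\[ e^{2\Delta A_x+o(A_x)}-1\le\Delta\tau_x\le x^2e^{2\Delta A_x+o(A_x)}. \]
By Lemma \ref{lem:A}, this means that $\log\tau_x\sim x^{1-\alpha}/K(\alpha,\Delta)$. The first relation in \eqref{eq:inverse} gives $R_n^{1-\alpha}\sim K(\alpha,\Delta)\log n$, and the other two give the assertion about $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Lemma \ref{lem:A}, $2\Delta A_y=\Delta\log a_y+o(\log x)$ uniformly in $y\le x$. So \eqref{eq:profile} becomes
\[ w_{\tau_x}(y)=a_y^{1-\Delta}x^{\Delta+o(1)}\quad\mbox{uniformly in }0\le y<x. \]
Summing over $y$ in \eqref{eq:time} gives $\tau_x\le x^{\gamma+o(1)}$, and the term $y=0$ gives $\tau_x\ge x^{\Delta+o(1)}$. Next fix $\delta\in(0,1)$. For large $x$ we have $w_{\tau_x}(y)\ge2a_y$ for all $y\le x^{1-\delta}$, whence
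\[ \Delta\tau_x\ge\sum_{y\le x^{1-\delta}}a_y\ge\frac13x^{2-2\delta}. \]
As $\delta$ is arbitrary, $\tau_x=x^{\gamma+o(1)}$. All the assertions now follow from \eqref{eq:inverse}.
\end{proof}

\section{Proof of Proposition \ref{prop:D}}\label{sec:prop}

For $0\le y\le x$, let
\[
D(y,x):=\sup_n|M_n(x)-M_n(y)|,\qquad
V(y,x):=\sum_{z=y}^{x}\left(\frac1{a_z^2}+\frac1{\Delta a_z}\right),
\]
so that $D_x=D(0,x)$. The next lemma is a standard exponential martingale estimate. It rests on Doob's maximal inequality in the following form: a nonnegative martingale with $Z_0=1$ satisfies $P(\sup_nZ_n>c)\le1/c$ for all $c>0$ (see \cite[Section 14.6]{Williams91}).

\begin{lemma}\label{lem:tail}
For $t\ge0$, we have $P\bigl(D(y,x)>t\sqrt{V(y,x)}\bigr)\le3e^{-t/2}$.
\end{lemma}

\begin{proof}
Write $V=V(y,x)$ and $\eta_m:=\xi_m1_{\{y<X_m\le x\}}/(2\sqrt V)$. A step that starts in $\{y+1,\ldots,x\}$ crosses an edge $\{z,z+1\}$ with $y\le z\le x$. Hence by \eqref{eq:scores}, on every path,
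\[
\sum_{m=0}^{\infty}\eta_m^2\le\frac1{4V}\sum_{z=y}^{x}\sum_{\ell=0}^{\infty}\frac1{(a_z+\ell\Delta)^2}\le\frac14.
\]
In particular $|\eta_m|\le1/2$. Since $E[\eta_m\mid\mathcal{F}_m]=0$, the two products $Z_n^{\pm}:=\prod_{m<n}(1\pm\eta_m)$ are positive martingales starting at $1$. The inequality $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ yields
\[ \log Z_n^{\pm}\ge\pm\frac{M_n(x)-M_n(y)}{2\sqrt V}-\frac14. \]
If $D(y,x)>t\sqrt V$, then one of the two martingales exceeds $e^{t/2-1/4}$ at some time. This has probability at most $2e^{1/4-t/2}\le3e^{-t/2}$.
\end{proof}

Letting $t\to\infty$ shows that every $D_x$ is finite a.s. Taking $t=4\log j$ and applying the Borel--Cantelli lemma, we see that for any deterministic sequence of pairs $y_j\le x_j$,
\begin{equation}\label{eq:BC}
D(y_j,x_j)=O\Bigl(\sqrt{V(y_j,x_j)}\,\log j\Bigr)\quad\mbox{a.s.}
\end{equation}

Suppose that $\alpha<1$. Then $V(0,x)$ is $O(x^{1-2\alpha})$ if $\alpha\le0$, and $O(x^{1-\alpha})$ if $0<\alpha<1$. In both cases \eqref{eq:BC}, for the pairs $(0,x)$ indexed by $x$, gives $D_x=o(x^{1-\alpha})$ a.s. By Lemma \ref{lem:A}, this is the claim. The proof of Theorem \ref{thm:main1} is now complete.

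Suppose that $\alpha=1$, and let $x_j:=\lfloor e^{\sqrt j}\rfloor$. Since $V(0,x_j)=O(\sqrt j)$, \eqref{eq:BC} gives
\[ D_{x_j}=O(j^{1/4}\log j)=o(\log x_j)\quad\mbox{a.s.} \]
For $x\ge2$, let $x'$ be the largest $x_j$ not exceeding $x$. Then $x/x'\to1$, so
\[ V(x',x)\le\left(1+\frac1\Delta\right)\frac{x-x'+1}{x'}\to0. \]
Applying \eqref{eq:BC} to the pairs $(x',x)$, indexed by $x$, we get $D(x',x)=o(\log x)$ a.s. Therefore $D_x\le D_{x'}+D(x',x)=o(\log x)$ a.s., which is again the claim by Lemma \ref{lem:A}. \qed

\end{document}
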